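# The optimal exponent for OBDDs of bounded-treewidth CNFs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Razgon proved that CNFs with $n$ variables and treewidth $k$ can require OBDDs of size $\Omega_k(n^{k/4})$. We show that the worst-case exponent is $k\log_3 2+2^{-\Theta(k)}$, where $\log_3 2=0.6309\ldots$. The lower bound holds even for nondeterministic read-once branching programs. Our bounds are uniform in $n$ and $k$: for $k\ge 10\ln\ln n$, the worst-case size in both models is within a factor $2^{O(k)}$ of $(n/k)^{k\log_3 2}$.

## 1. Introduction

The treewidth of a CNF means the treewidth of its primal graph, unless stated otherwise.

A *nondeterministic read-once branching program* (NROBP) is a directed acyclic graph with a source and a sink. Some edges are labelled by literals, and no directed path mentions a variable twice. The program accepts an assignment if all labels on some source–sink path are true. Size means the number of nodes. Deleting the rejecting sink turns an ordered binary decision diagram (OBDD) into an NROBP.

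Let $\mathrm{OB}(n,k)$ be the maximum, over CNFs with at most $n$ variables and treewidth at most $k$, of the size of a smallest equivalent OBDD. Define $\mathrm{NR}(n,k)$ in the same way for NROBPs. Then $\mathrm{NR}(n,k)\le\mathrm{OB}(n,k)$.

### Previous results

* Razgon [8] proved $\mathrm{OB}(n,k)=\Omega_k(n^{k/4})$. I know of no improvement to this exponent. It is still the bound used in the 2026 work of Kučera and Martinek [7].
* Razgon [9] later proved an $n^{k/c}$ lower bound for NROBPs, where $c$ is a large constant. Amarilli, Capelli, Monet and Senellart [1] proved a $2^{\Omega(p)}$ lower bound for all monotone CNFs of pathwidth $p$, bounded clause size and bounded degree. These results give the order $n^{\Theta(k)}$, but not the constant in the exponent.
* A CNF of pathwidth $p$ has an OBDD of size $O(2^pn)$, by Ferrara, Pan and Vardi [3]. Razgon [8] extended this to incidence pathwidth. The resulting bound for treewidth is usually quoted as $O(n^k)$. The inequality $p\le(k+1)\log_3n+1$, which follows from [4, Theorem 1.2], gives $O(n^{(k+1)\log_3 2+1})$.

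So the exponent for OBDDs was known to lie between $0.25k$ and about $0.631k+1.631$.

### New results

Put
$$
\alpha_k=\log_3(2^k+2),\qquad \beta_k=\log_3(2^k+17\cdot1.8^k).
$$
These numbers satisfy
$$
k\log_3 2<\alpha_k<\beta_k<k\log_3 2+16\cdot0.9^k .
$$

**Theorem 1.** There are absolute constants $c_0,c_1>0$ such that, for all $n>k\ge2$,
$$
\Big(\frac{c_0n}{k}\Big)^{\alpha_k}\le \mathrm{NR}(n,k)\le \mathrm{OB}(n,k)\le\Big(\frac{c_1n}{k}\Big)^{\beta_k}.
$$
The lower bound holds for 3-CNFs in which every variable occurs $O(1)$ times. For OBDDs it also holds for monotone 2-CNFs in which every variable occurs $O(1)$ times.

The theorem determines the exponent, for both models, up to an additive error that tends to zero exponentially in $k$. The lower exponent improves on $k/4$ by a factor of more than $2.5$ for every $k\ge2$. The upper exponent improves on $(k+1)\log_3 2+1$ for every $k\ge12$. We do not determine the exact exponent for any fixed $k$.

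If $k\ge10\ln\ln n$, then $0.9^k\ln n\le1$. In this range Theorem 1 gives
$$
\log_2\mathrm{OB}(n,k)=k\log_3(n/k)\pm O(k),
$$
and the same holds for $\mathrm{NR}(n,k)$.

The same exponents apply to incidence treewidth, which sharpens the second result of [8].

**Theorem 2.** Fix $k\ge2$. The worst-case OBDD size of CNFs with at most $n$ variables and incidence treewidth at most $k$ is $\Omega_k(n^{\alpha_k})$ and $O_k(n^{\beta_k})$.

### Methods and credit

From Razgon [8, 9] we take the use of matchings across prefixes, the edge variables, and products of a tree with a fixed graph. The three-branch recursion and the concatenation of layouts along a path are classical in the study of pathwidth; see [4]. The parity argument in Lemma 3 is a version of the standard state-space bound for trellises of linear codes; see [6] for the link between trellises and pathwidth.

Three ingredients give the sharp result.

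1. A cut lemma for products of trees with expanders gains exactly $k$ bits each time the formula triples in size, at treewidth $k$ and bounded degree.
2. Both bounds sum over all levels of the program. Considering only the widest level would leave a gap of a factor $n$.
3. An amortization argument reduces the cost of a tripling in the upper bound from the bag size $k+1$ to $k+O(0.9^k)$ bits.

We use the following standard fact [10, Chapter 3].

**Fact.** Fix a variable order. The nodes labelled $x$ in the smallest OBDD for a function correspond bijectively to the distinct subfunctions that are obtained by assigning all variables before $x$ and that depend on $x$.

## 2. The lower bound

### 2.1 From matchings to program size

Let $G=(V,E)$ be a graph without isolated vertices. For $U\subseteq V$, let $\nu_G(U)$ be the maximum size of a matching between $U$ and $V\setminus U$. Given a linear order of $V$, let $P_v$ be the prefix ending with $v$. Define
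$$
W(G)=\min_{\text{orders of }V}\ \sum_{v\in V}2^{\nu_G(P_v)}.
$$

Take variables $x_v$ for $v\in V$ and $y_e$ for $e\in E$, and put
$$
\Psi(G)=\bigwedge_{uv\in E}[\,y_{uv}=x_u\oplus x_v\,],\qquad
\Phi(G)=\bigwedge_{uv\in E}(x_u\vee y_{uv})\wedge(y_{uv}\vee x_v).
$$
Each equation in $\Psi(G)$ is written as four clauses of size three.

If $G$ has treewidth at most $k$, where $k\ge2$, then so do both formulas. Indeed, for each edge $uv$ we attach the bag $\{x_u,x_v,y_{uv}\}$ to a bag containing $x_u$ and $x_v$.

**Lemma 3.** Every NROBP for $\Psi(G)$ has at least $W(G)$ nodes.

*Proof.* A solution of $\Psi(G)$ is determined by its vertex variables, and these are arbitrary. So there are $2^{|V|}$ solutions.

Delete all nodes that lie on no source–sink path. Flipping one variable of a solution never gives a solution, so every source–sink path mentions every variable exactly once. It follows that, for each node $z$, all paths from the source to $z$ mention the same set $A_z$ of variables, and all paths from $z$ to the sink mention exactly its complement.

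Let $R_z$ be the set of solutions accepted along a path through $z$. It is the Cartesian product of a set of assignments to $A_z$ and a set of assignments to the complement. Put $U_z=\{v:x_v\in A_z\}$.

Consider an edge $uv$ with $u\in U_z$ and $v\notin U_z$. If $y_{uv}\in A_z$, the two sides of the equation $x_u\oplus y_{uv}=x_v$ depend on different factors of the product. Hence $x_v$ is constant on $R_z$. If $y_{uv}\notin A_z$, then $x_u$ is constant on $R_z$ for the same reason. Applying this to each edge of a maximum matching gives
$$
|R_z|\le2^{|V|-\nu_G(U_z)}.
$$
The number of nodes is therefore at least
$$
\sum_z|R_z|\,2^{\nu_G(U_z)-|V|}
=2^{-|V|}\sum_{\text{solutions }\xi}\ \sum_{z:\ \xi\in R_z}2^{\nu_G(U_z)}.
$$
Fix a solution $\xi$ and an accepting path for it. The path orders the vertex variables, and hence orders $V$. The head $z$ of the edge that reads $x_v$ has $U_z=P_v$, and these nodes are distinct for distinct $v$. So each inner sum is at least $W(G)$. ∎

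**Lemma 4.** Every OBDD for $\Phi(G)$ has at least $W(G)/4$ nodes.

*Proof.* The variable order induces an order of $V$. Fix $v\in V$ and a neighbour $v'$ of $v$. Take a maximum matching between $P_v$ and its complement, and delete any edges at $v$ or $v'$. The remaining matching $M$ has at least $\nu_G(P_v)-2$ edges.

For each $e\in M$, one endpoint variable precedes $x_v$ and the other follows $x_v$. Wherever $y_e$ lies, one of the two clauses of $e$ therefore has the form $a_e\vee b_e$, with $a_e$ before $x_v$ and $b_e$ after $x_v$.

Leave $x_v$ and all $a_e,b_e$ unassigned. Set $y_{vv'}=0$, and set every other variable to $1$. The formula becomes
$$
x_v\wedge\bigwedge_{e\in M}(a_e\vee b_e).
$$
Combine each of the $2^{|M|}$ assignments to the $a_e$ with the fixed values of the other variables before $x_v$. The displayed restriction shows that the resulting subfunctions are distinct and depend on $x_v$. By the Fact, at least $2^{\nu_G(P_v)}/4$ nodes are labelled $x_v$. Sum over $v$. ∎

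### 2.2 Products of trees with expanders

There are absolute constants $d$ and $\gamma>0$ such that, for each $k\ge2$, some graph $H$ on $\{1,\dots,k\}$ has maximum degree at most $d$ and satisfies
$$
\nu_H(A)\ge\gamma\min(|A|,\,k-|A|)\qquad\text{for all }A\subseteq V(H). \tag{1}
$$
To see this, take the 8-regular Margulis–Gabber–Galil graph on $\lceil\sqrt k\rceil^2\le4k$ vertices. Its edge expansion is bounded below by a positive absolute constant [5]. Merge its vertices into $k$ nonempty groups of size at most four, and delete loops and parallel edges. The result has degree at most $d=32$, and its edge expansion is still bounded below by a positive constant. Finally, any $m$ edges in a graph of degree at most $d$ contain a matching of size at least $m/(2d)$.

A reader interested only in fixed $k$ may take $H=K_k$ and $\gamma=1$. This gives the same exponent, with constants depending on $k$.

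Fix $H$, and put $D=1+\lceil1/\gamma\rceil$.

For a tree $T$, the Cartesian product $T\square H$ has vertices $(t,i)$ with $t\in V(T)$ and $1\le i\le k$. Each *fibre* $H_t=\{(t,i):1\le i\le k\}$ carries a copy of $H$. In addition, $(s,i)$ is adjacent to $(t,i)$ whenever $st\in E(T)$.

The graph $T\square H$ has treewidth at most $k$. Use the bag $H_t$ at each node $t$, and subdivide each edge $st$ with the $k$ bags
$$
\{(t,1),\dots,(t,i)\}\cup\{(s,i),\dots,(s,k)\},\qquad i=1,\dots,k.
$$

Given $U\subseteq V(T\square H)$, call a node $t$ *full* if $|U\cap H_t|>k/2$.

**Lemma 5.** If $T$ has at least $D$ full leaves and at least $D$ non-full leaves, then $\nu_{T\square H}(U)\ge k$.

*Proof.* Choose $D$ leaves of each kind. Among the chosen full leaves, let $s$ minimize $a=|H_s\setminus U|$. Among the chosen non-full leaves, let $t$ minimize $b=|H_t\cap U|$.

At least $k-a-b$ indices $i$ have $(s,i)\in U$ and $(t,i)\notin U$. For each such $i$, the $i$th copy of the $s$–$t$ path contains an edge between $U$ and its complement. These edges form a matching.

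The other $2D-2$ chosen leaves do not lie on the $s$–$t$ path. By (1), the fibre of each full one supplies a further matching of size at least $\gamma a$ across the cut. The fibre of each non-full one supplies at least $\gamma b$. The total is at least
$$
k-a-b+(D-1)\gamma(a+b)\ge k. \qquad ∎
$$

### 2.3 The construction

We define trees $T_h$ of maximum degree three. Each has a set of leaves called *terminals* and one further leaf called its *port*.

* For $T_0$, take a path with $2D+1$ nodes. One end is the port. Attach a new terminal to each of the other $2D$ nodes.
* For $T_{h+1}$, take three copies of $T_h$ and a new path $u_1u_2u_3u_4$. Join $u_i$ to the port of copy $i$, for $i=1,2,3$. The new port is $u_4$. The terminals are those of the three copies.

Then $|V(T_h)|=(4D+3)3^h-2$. Deleting any one of the three copies from $T_{h+1}$ leaves a tree in which the remaining terminals are leaves. Put $G_h=T_h\square H$.

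**Lemma 6.** We have $W(G_h)\ge2^k(2^k+2)^h$. Moreover, every order of $V(G_h)$ has a prefix $P$ with $\nu_{G_h}(P)\ge k(h+1)$.

*Proof.* Given an order of $V(G_h)$, call $v$ *balanced* if, for $U=P_v$, at least $D$ terminals are full and at least $D$ are non-full. We prove by induction that every order satisfies
$$
\sum_{v\text{ balanced}}2^{\nu_{G_h}(P_v)}\ge2^k(2^k+2)^h,
\qquad
\max_{v\text{ balanced}}\nu_{G_h}(P_v)\ge k(h+1). \tag{2}
$$

For $h=0$, the number of full terminals rises from $0$ to $2D$ in steps of at most one. So some vertex is balanced, and Lemma 5 gives (2).

Now fix an order of $V(G_{h+1})$. It induces an order on each of the three copies $G^1,G^2,G^3$ of $G_h$. A vertex $v\in V(G^i)$ that is balanced for the induced order is also balanced in $G_{h+1}$, and
$$
\nu_{G_{h+1}}(P_v)\ge\nu_{G^i}(P_v\cap V(G^i)). \tag{3}
$$

Let $\tau_i$ be the length of the shortest prefix for which at least $D$ terminals of copy $i$ are full. Let $\tau_i'$ be the length of the longest prefix for which at least $D$ of them are non-full. Choose $i$ minimizing $\tau_i$ and $j$ minimizing $-\tau_j'$; possibly $i=j$. Choose $\ell\notin\{i,j\}$.

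Let $v\in V(G^\ell)$ be balanced for the induced order. Then
$$
\tau_i\le\tau_\ell\le|P_v|\le\tau'_\ell\le\tau'_j .
$$
So the tree obtained by deleting copy $\ell$ has at least $D$ full leaves and at least $D$ non-full leaves. By Lemma 5, there is a matching of size $k$ across the cut that avoids $G^\ell$. Hence
$$
\nu_{G_{h+1}}(P_v)\ge k+\nu_{G^\ell}(P_v\cap V(G^\ell)). \tag{4}
$$

Apply the induction hypothesis to each copy, using (4) for copy $\ell$ and (3) for the other two. The bound on the sum is multiplied by $2^k+2$, and the bound on the maximum increases by $k$. ∎

**Proof of the lower bounds in Theorem 1.** The graph $G_h$ has treewidth at most $k$ and degree at most $d+3$. So $\Psi(G_h)$ and $\Phi(G_h)$ have treewidth at most $k$, and each variable occurs $O(1)$ times. They have at most $Kk3^h$ variables, for an absolute constant $K$.

Put $c_0=1/(3K)$. If $n<Kk$, the claimed bound is less than $1$. Otherwise take $h=\lfloor\log_3(n/(Kk))\rfloor$. Since $k\ge2$, Lemma 6 gives
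$$
W(G_h)/4\ge(2^k+2)^h=(3^h)^{\alpha_k}\ge(c_0n/k)^{\alpha_k}.
$$
Now apply Lemmas 3 and 4. ∎

## 3. The upper bound

A graph of treewidth at most $k$ with more than $k$ vertices has a *smooth* tree decomposition $(T,(B_t))$: every bag has $k+1$ vertices, and adjacent bags share exactly $k$ vertices [2]. The bags of a subtree with $N$ nodes then contain $N+k$ vertices in total.

Fix such a decomposition. We identify a subtree with its set of nodes. For a subtree $S$ with a linear order on its nodes, and for $t\in S$, put
$$
L_S(t)=\Big(\bigcup_{s\in S,\ s\le t}B_s\Big)\cap\Big(\bigcup_{s\in S,\ s\ge t}B_s\Big).
$$
The sets $L_T(t)$, taken in order, form a path decomposition of the graph.

### 3.1 From an order of the bags to an OBDD

The next lemma is the argument of [3, 8], with each level counted separately.

**Lemma 7.** Suppose that $(T,(B_t))$ decomposes the primal graph or the incidence graph of a CNF $F$. For every order of $T$, there is an OBDD for $F$ of size at most
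$$
2+(k+1)\sum_{t\in T}2^{|L_T(t)|}.
$$

*Proof.* Order the variables by the first bag containing them, breaking ties arbitrarily. Let $x$ first occur in $B_t$, and let $P$ be the set of variables before $x$. Every variable in $P$ occurs in a bag at or before $t$. No other variable occurs in a bag before $t$.

We show that assignments to $P$ give at most $2^{|L_T(t)|}$ subfunctions other than the constant $0$. Such an assignment satisfies every clause whose variables all lie in $P$. Consider any other clause $C$.

In the primal case, the variables of $C$ lie in a common bag, which is at or after $t$. So the variables of $C$ in $P$ belong to $L_T(t)$. The subfunction is therefore determined by the values on $P\cap L_T(t)$.

In the incidence case, $C$ occurs in a bag at or after $t$. If $C\notin L_T(t)$, then $C$ occurs only after $t$, and again its variables in $P$ belong to $L_T(t)$. If $C\in L_T(t)$, its restriction is determined by whether it is already satisfied. The subfunction is therefore determined by at most one bit for each element of $L_T(t)$.

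At most $k+1$ variables first occur in any one bag, so the Fact gives the bound. ∎

### 3.2 Orders along a spine

Let $Q=q_1\cdots q_m$ be a path in a subtree $S$, called the *spine*. Call the components of $S-Q$ *pieces*. Each piece is adjacent to exactly one spine node. The *group* of $q_j$ consists of $q_j$ and the pieces adjacent to it.

Suppose each piece has been given an order. A *spine order* of $S$ lists the groups of $q_1,\dots,q_m$ in succession. Within a group, the spine node and the pieces may be arranged arbitrarily, provided each piece is consecutive and keeps its given order.

**Lemma 8.** In a spine order, $L_S(q_j)=B_{q_j}$. If $X$ is a piece adjacent to $q_j$ and $t\in X$, then
$$
L_S(t)\subseteq L_X(t)\cup B_{q_j},
$$
and so $|L_S(t)|\le|L_X(t)|+k+1$.

Suppose also that $1<j<m$, and let $r\in X$ be the neighbour of $q_j$. Then $|L_S(t)|\le|L_X(t)|+k$ in each of the following cases:

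* (a) $X$ is last in its group and $r\le t$;
* (b) $X$ is first in its group and $t\le r$.

*Proof.* Every component of $S-q_j$ is consecutive in the order. Let $t$ be in the group of $q_j$, and let $v\in L_S(t)\setminus B_{q_j}$. All nodes of $S$ whose bags contain $v$ lie in one component of $S-q_j$. Since $t$ lies weakly between two of these nodes, it belongs to that component. So $t\ne q_j$, the component is the piece $X$ containing $t$, and $v\in L_X(t)$. This proves the first two assertions.

For (a), let $v\in L_S(t)\setminus L_X(t)$. Then $v\in B_{q_j}$, and $v\in B_s$ for some $s\ge t$. If $s\in X$, then $v\in B_r$, because $r$ lies on the tree path from $q_j$ to $s$. Now $r\le t\le s$ gives $v\in L_X(t)$, a contradiction.

So $s$ lies in a later group. The tree path from $q_j$ to $s$ then passes through $q_{j+1}$. Hence $v\in B_{q_j}\cap B_{q_{j+1}}$, a set of size $k$. Case (b) is symmetric. ∎

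### 3.3 The amortized recursion

Lemma 8 lets us pay $k$ in place of $k+1$ on one side of $r$, and we may choose the side. We will choose the side containing a distinguished node, the *pivot*. A *mark* at $r$ records that one extra bit is owed on the other side.

The critical case of the recursion offers three choices of piece, and a given mark lies in at most one of them. This lets us give a new mark a very small weight and triple the weight at each step. We pay a whole bit only if the weight reaches $1$.

Write $\beta=\beta_k$, so that $\beta>1$. Set
$$
J=\lceil k/10\rceil,\qquad f(N)=2^{6k}N\max(1,N/k)^{\beta-1},
$$
$$
\theta_1=2^{\,k+3^{-J}}\,3^{-\beta},\qquad \theta_2=2^{\,k+J+3}\,4^{-\beta}.
$$
We first check that
$$
\theta_1+\theta_2\le1. \tag{5}
$$
Since $2^x\le1+x$ on $[0,1]$ and $3^{-1/10}<0.9$, we have $3^\beta\theta_1\le2^k(1+0.9^k)$. Since $\beta\ge k\log_32$, $\ 2\log_32>1.26$ and $2^{-0.16}<0.9$, we have
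$$
3^\beta\theta_2\le16\cdot2^k\,2^{k/10}(3/4)^{k\log_32}
=16\cdot2^k\,2^{(1.1-2\log_32)k}\le16\cdot2^k\,0.9^k .
$$
These two bounds add up to $3^\beta$, which proves (5).

A *marking* of a subtree $S$ is a partial function $\mu:\{1,\dots,J\}\to S$, not necessarily injective. Mark $i$ has weight $3^{-i}$, and $w(\mu)$ denotes the total weight of the marks that are defined.

Given an order of $S$ and nodes $p,t$, let $[p,t]$ be the closed interval between them, whichever comes first. Put
$$
\sigma_{\mu,p}(t)=|\{i:\mu(i)\in[p,t]\}|\le J.
$$

**Proposition 9.** For every subtree $S$ and every marking $\mu$ of $S$, there are an order of $S$ and a pivot $p\in S$ such that
$$
\sum_{t\in S}2^{|L_S(t)|+\sigma_{\mu,p}(t)}\le2^{w(\mu)}f(|S|). \tag{6}
$$

*Proof.* We use induction on $N=|S|$. If $N\le4k$, then $|L_S(t)|\le5k$ and $\sigma_{\mu,p}(t)\le J\le k$. So any order and any pivot satisfy (6). Assume $N>4k$.

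**Choosing the spine.** Let $c$ be a centroid of $S$, so that every component of $S-c$ has at most $N/2$ nodes. Call a component *large* if it has more than $N/4$ nodes. There are at most three large components.

Suppose there are exactly three, say $S_1,S_2,S_3$. Let $w_i$ be the total weight of the marks in $S_i$. By the AM–GM inequality,
$$
\prod_{i=1}^3|S_i|^\beta\,2^{3w_i}\le\big((N/3)^\beta\,2^{w(\mu)}\big)^3.
$$
So one of them, say $X$, whose marks have total weight $w_X$, satisfies
$$
|X|^\beta\,2^{3w_X}\le(N/3)^\beta\,2^{w(\mu)}. \tag{7}
$$
Call $X$ *special*. If there are fewer than three large components, none is special.

At most two large components are not special. From $c$, extend a path into each of them: root the component at the neighbour of $c$, and repeatedly move to a child with a largest subtree until a leaf is reached. Let $Q$ be the resulting path through $c$. It may consist of $c$ alone.

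A subtree left aside during such a descent is no larger than the sibling subtree that was chosen. So it contains at most half of its component, and hence at most $N/4$ nodes. Every piece of $S-Q$ therefore has at most $N/4$ nodes, except for the special piece if there is one. If there is a special piece, $c$ is an interior node of $Q$.

**Choosing the order.** Order each non-special piece by the induction hypothesis, with the empty marking. If there is no special piece, take any spine order and any pivot.

If there is a special piece $X$, let $r\in X$ be the neighbour of $c$. Define a marking $\mu'$ of $X$ by
$$
\mu'(J)=r,\qquad \mu'(i-1)=\mu(i)\quad\text{whenever } i\ge2\text{ and }\mu(i)\in X.
$$
Let $\delta=1$ if $\mu(1)$ is defined and lies in $X$, and let $\delta=0$ otherwise. Then
$$
w(\mu')+\delta=3w_X+3^{-J}. \tag{8}
$$
Apply the induction hypothesis to $(X,\mu')$, obtaining an order of $X$ and a pivot $p$. Use $p$ as the pivot of $S$. Take a spine order in which $X$ is last in its group if $r\le p$, and first in its group otherwise.

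**Nodes outside the special piece.** Put
$$
g=2^{6k}\big(N/(4k)\big)^{\beta-1}=4^{1-\beta}f(N)/N.
$$
Since $N>4k$, we have $g\ge1$, and $f(|Y|)\le g|Y|$ for every non-special piece $Y$. By Lemma 8 and the induction hypothesis, such a piece contributes at most $2^{k+1+J}g|Y|$ to the left side of (6). Each spine node contributes at most $2^{k+1+J}$. Together these contributions are at most
$$
2^{k+1+J}gN=\theta_2f(N). \tag{9}
$$
If there is no special piece, (5) and (9) finish the proof.

**Nodes in the special piece.** Let $t\in X$. Put $\varepsilon(t)=1$ if $r\in[p,t]$, and $\varepsilon(t)=0$ otherwise.

If $\varepsilon(t)=0$, then $t$ and $p$ lie strictly on the same side of $r$. By our placement of $X$, case (a) or (b) of Lemma 8 applies. Thus for every $t\in X$,
$$
|L_S(t)|\le|L_X(t)|+k+\varepsilon(t).
$$
The piece $X$ is consecutive and contains $p$, so $[p,t]\subseteq X$. The marking $\mu'$ keeps all but $\delta$ of the marks of $\mu$ in $X$ and adds a mark at $r$. Hence
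$$
\sigma_{\mu,p}(t)+\varepsilon(t)\le\sigma_{\mu',p}(t)+\delta.
$$
These two inequalities, the induction hypothesis and (8) give
$$
\sum_{t\in X}2^{|L_S(t)|+\sigma_{\mu,p}(t)}
\le2^{\,k+\delta+w(\mu')}f(|X|)
=2^{\,k+3^{-J}}\,2^{3w_X}f(|X|).
$$
Since $|X|>N/4>k$, we have $f(|X|)=(|X|/N)^\beta f(N)$. By (7), the last expression is therefore at most $\theta_1\,2^{w(\mu)}f(N)$. Adding (9) and using (5) proves (6). ∎

**Proof of the upper bound in Theorem 1.** Add unused variables so that there are exactly $n$, and take a smooth decomposition $T$ of the primal graph. It has fewer than $n$ nodes. Apply Proposition 9 to $T$ with the empty marking. By Lemma 7, there is an OBDD of size at most
$$
2+(k+1)f(n)=2+k(k+1)2^{6k}(n/k)^\beta\le2^{8k}(n/k)^\beta\le(3^8n/k)^\beta .
$$
The last step uses $3^\beta\ge2^k$. ∎

## 4. Incidence treewidth and pathwidth

**Proof of Theorem 2.** The incidence graph of $\Phi(G_h)$ is a subdivision of $G_h$, so it has treewidth at most $k$. Section 2 therefore gives the lower bound.

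For the upper bound, delete repeated and tautological clauses, and assume that no clause is empty. We claim that $O_k(n)$ clauses remain.

The incidence graph has a chordal supergraph with a vertex order in which the later neighbours of each vertex form a clique of size at most $k$. At most $kn$ clauses are later neighbours of some variable. Let $C$ be any other clause. All its variables come after $C$, so they form a clique. If $x$ is the first of them, then $C$ uses only $x$ and later neighbours of $x$. For each $x$ there are at most $3^{k+1}$ such clauses.

The incidence graph thus has at most $(1+k+3^{k+1})n$ vertices. Add unused variables if necessary, so that it has more than $k$ vertices. Proposition 9 and Lemma 7, applied to a smooth decomposition of this graph, give an OBDD of size $O_k(n^{\beta_k})$. ∎

The same arguments give a statement about graphs alone. For large $k$, the coefficient $k+1$ in the bound $(k+1)\log_3n+1$ on pathwidth can be lowered almost to $k$, and not below $k$.

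**Corollary 10.** For $n>k\ge2$, let $\mathrm{pw}(n,k)$ be the maximum pathwidth of a graph with $n$ vertices and treewidth at most $k$. Then
$$
k\log_3(n/k)-O(k)\le \mathrm{pw}(n,k)\le\big(k+O(0.9^k)\big)\log_3(n/k)+O(k).
$$

*Proof.* Proposition 9 gives a path decomposition whose bags have size at most
$$
\log_2f(n)=6k+\log_2k+\big(k+\log_2(1+17\cdot0.9^k)\big)\log_3(n/k).
$$
This proves the upper bound.

For the lower bound, take any path decomposition of $G_h$ and order the vertices by first occurrence. Every edge leaving $P_v$ has its endpoint in $P_v$ in the first bag containing $v$. By Lemma 6, some bag has at least $k(h+1)$ vertices. Take the largest $h$ with $|V(G_h)|\le n$ and add isolated vertices. If there is no such $h$, then $n=O(k)$ and the bound is trivial. ∎

## References

1. A. Amarilli, F. Capelli, M. Monet and P. Senellart. Connecting knowledge compilation classes and width parameters. *Theory of Computing Systems* 64 (2020), 861–914. arXiv:1811.02944.
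2. H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM Journal on Computing* 25 (1996), 1305–1317.
3. A. Ferrara, G. Pan and M. Y. Vardi. Treewidth in verification: local vs. global. *LPAR 2005*, 489–503.
4. C. Groenland, G. Joret, W. Nadara and B. Walczak. Approximating pathwidth for graphs of small treewidth. arXiv:2008.00779.
5. S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. *Bulletin of the AMS* 43 (2006), 439–561.
6. N. Kashyap. Matroid pathwidth and code trellis complexity. arXiv:0705.1384.
7. P. Kučera and P. Martinek. Parameterized complexity of representing models of MSO formulas. arXiv:2604.08707 (2026).
8. I. Razgon. On OBDDs for CNFs of bounded treewidth. *KR 2014*, 92–100. arXiv:1308.3829.
9. I. Razgon. On the read-once property of branching programs and CNFs of bounded treewidth. *Algorithmica* 75 (2016). arXiv:1411.0264.
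10. I. Wegener. *Branching Programs and Binary Decision Diagrams*. SIAM, 2000.
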